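\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\lin}{\equiv_{\mathrm{lin}}}
\DeclareMathOperator{\Konno}{Konno}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The Konno invariant of a K3 surface via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Consider a smooth complex projective surface $S$, and the rational maps
$S \dra \PP^1$ whose general fibre is irreducible. The least geometric genus
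of such a general fibre is the \textit{Konno invariant} $\Konno(S)$, also
called the fibering genus \cite{Voisin}. Konno \cite{Konno} determined it for
smooth surfaces in $\PP^3$. Ein and Lazarsfeld \cite[Theorem B]{EL} then
showed that on a K3 surface of Picard number one it grows like the square
root of the degree (see also Ciliberto's note \cite{Ciliberto}). Our aim is
to give a more elementary proof of their theorem, in the following explicit
form.

\begin{theoremalpha}\label{ThmA}
Let $S$ be a K3 surface with $\Pic(S) = \ZZ\cdot[L]$, where $L$ is ample and
$(L^2) = 2d-2$. Then
\[
\tfrac12\sqrt{2d-2} \ \le \ \Konno(S) - 1 \ \le \ 2\sqrt{2d-2}.
\]
In particular $\sqrt{d/2} < \Konno(S) < 4\sqrt{d}$ for every $d \ge 2$.
\end{theoremalpha}

The main point is the lower bound. In \cite{EL}, following \cite{Konno}, a
pencil is resolved by a sequence of blowings-up, and Noether's two formulas
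are used to express its self-intersection and its genus through the
multiplicities at all of its proper and infinitely near base points. That
proof is not long, but it turns out that one can dispense with the sequence
of blowings-up, the infinitely near points and both formulas. In their place
we use one observation: along a curve contracted to a point of $S$, taking a
partial derivative lowers the order of a function by at most the order of the
Jacobian. The equation of a curve with an $m$-fold point becomes a unit after
$m$ derivatives. So if the general member $C$ of a pencil on a K3 surface has
geometric genus $g$, and $m$ is its largest multiplicity at a base point, one
finds that
\[
(C^2) \ \le \ m\,(2g-2).
\]
Since $m^2 \le (C^2)$, the lower bound follows.

The idea of bounding orders of vanishing by repeated differentiation goes
back to Tougeron \cite[p.~178]{Tougeron}; see \cite{BFJ} for the history and
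\cite{Li} for a recent account. The local inequality that we need is also
known, as the statement that a boundary of multiplicity $\le 1$ on a smooth
surface gives a canonical pair \cite[Theorem 4.5]{KM}, and it is familiar
from the Noether--Fano method. What we contribute is the use of Tougeron's
argument for the problem at hand. For the upper bound we keep the
construction of Stapleton \cite{Stapleton} that appears in \cite{EL}, but
choose the multiplicity extremally, which shortens the estimate.

The local inequality is proved from scratch in \S 1. In \S 2 we deduce the
genus bound \cite[Theorem 2.1]{EL} for pencils on an arbitrary surface, and
then Theorem \ref{ThmA}.

\section{Vanishing along a contracted curve}

Let $\mu : Y \lra S$ be a birational morphism from a normal surface to a
smooth one, and let $R$ be the effective divisor defined on the smooth locus
of $Y$ by the Jacobian determinant of $\mu$. We use the same letter for a
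function on $S$ and for its pullback to $Y$.

\begin{lemma}\label{ChainRule}
Suppose that $\mu$ contracts an irreducible curve $E \subseteq Y$ to a point
$p \in S$. Then every non-zero germ $h$ of a holomorphic function at $p$
satisfies
\[
\ord_E(h) \ \le \ \mult_p(h)\cdot \ord_E(R).
\]
\end{lemma}

\begin{proof}
Choose coordinates $x,y$ centered at $p$, and coordinates $z,w$ at a general
point of $E$ in which $E = \{z=0\}$. The Jacobian is
$J = x_z y_w - x_w y_z$, and the chain rule gives
\[
J\cdot \frac{\partial h}{\partial y} \ = \ x_z h_w - x_w h_z .
\]
Suppose that $z^v$ divides $h$, where $v \ge 1$. Then $z^v$ divides $h_w$ and
$z^{v-1}$ divides $h_z$. Moreover $z$ divides $x_w$, because $x$ vanishes on
$E$. Thus $z^v$ divides the right-hand side. Consequently
\[
\ord_E(\partial h/\partial y) \ \ge \ \ord_E(h) - \ord_E(R),
\]
this being trivial when $\ord_E(h) = 0$. By symmetry the same holds for
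$\partial h/\partial x$. Now if $m = \mult_p(h)$, some partial derivative of
$h$ of order $m$ is non-zero at $p$, and so has order $0$ along $E$. Applying
the last inequality $m$ times, we get
$0 \ge \ord_E(h) - m\cdot\ord_E(R)$.
\end{proof}

\section{The genus of a pencil}

Both halves of Theorem \ref{ThmA} use B\'ezout's inequality: if two linearly
equivalent curves $C, C'$ on a smooth projective surface have no common
component, and each has multiplicity $\ge m$ at a point $p$, then
\begin{equation}\label{Bezout}
m^2 \ \le \ (C\cdot C') \ = \ (C^2).
\end{equation}

\begin{theorem}\label{PencilThm}
On a smooth complex projective surface $S$, consider a linear pencil without
fixed components whose general member $C$ is reduced and irreducible, of
geometric genus $g$, with $(C^2) > 0$. Then
\[
2g-2 \ \ge \ (K_S\cdot C) + \sqrt{(C^2)}.
\]
\end{theorem}

\begin{proof}
Let $Y$ be the normalization of the closure of the graph of the pencil, with
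projections
\[
\mu : Y \lra S \qquad\text{and}\qquad \pi : Y \lra \PP^1 .
\]
Thus $\mu$ is an isomorphism away from the base points. Let $F$ be the fibre
of $\pi$ corresponding to $C$. Being general, $F$ misses the finitely many
singular points of $Y$, is smooth, and contains no curve contracted by $\mu$.
It is therefore the normalization of $C$. On the smooth locus of $Y$ we have
\[
\mu^*C \, = \, F + Z \qquad\text{and}\qquad K_Y \, \lin \, \mu^*K_S + R,
\]
where $Z$ and $R$ are supported on the contracted curves. The normal bundle
of $F$ is trivial, so restricting to $F$ and taking degrees gives
\[
(Z\cdot F) \, = \, (C^2) \qquad\text{and}\qquad
(R\cdot F) \, = \, 2g-2-(K_S\cdot C).
\]
Let $m \ge 1$ be the largest multiplicity of $C$ at a base point. Lemma
\ref{ChainRule}, applied to local equations of $C$, says that $Z \le mR$.
Intersecting with $F$, we obtain
\[
(C^2) \ \le \ m\,\big(\,2g-2-(K_S\cdot C)\,\big).
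\]
Finally $m \le \sqrt{(C^2)}$, by \eqref{Bezout} for two general members of
the pencil.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
A rational map $S \dra \PP^1$ with irreducible general fibre is given by a
pencil in $|rL|$ without fixed components, for some $r \ge 1$. Since $K_S$ is
trivial, Theorem \ref{PencilThm} shows that its genus $g$ satisfies
$2g-2 \ge r\sqrt{2d-2}$. This is the lower bound.

For the upper bound, recall that $h^0(S,L) = d+1$ and that the curves in
$|L|$ have arithmetic genus $d$. They are all reduced and irreducible, since
$L$ generates $\Pic(S)$. Fix $p \in S$, and let $m$ be the largest integer
for which $|L|$ contains a pencil of curves having multiplicity $\ge m$ at
$p$. By \eqref{Bezout} there is a largest one, and $m \le \sqrt{2d-2}$.
Vanishing to order $m+1$ at $p$ imposes at most $\binom{m+2}{2}$ linear
conditions on $H^0(S,L)$, and by the choice of $m$ it leaves a space of
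dimension $\le 1$. Hence $d \le \binom{m+2}{2}$. On the other hand, a point
of multiplicity $\ge m$ lowers the genus of a curve by at least
$\binom{m}{2}$ \cite[Corollary V.3.7]{Hartshorne}. So the general member of
our pencil has geometric genus
\[
g \ \le \ \binom{m+2}{2} - \binom{m}{2} \ = \ 2m+1
\ \le \ 2\sqrt{2d-2} + 1. \qedhere
\]
\end{proof}

\begin{remark}\textbf{(Comparison with Noether's formulas).}
If $m_i$ are the multiplicities of the pencil at its proper and infinitely
near base points, the formulas used in \cite{EL} amount to
$(Z\cdot F) = \sum m_i^2$ and $(R\cdot F) = \sum m_i$. They evaluate the two
numbers separately, and so give more information than we obtain. For Theorem
\ref{PencilThm} one only needs to compare them, and Lemma \ref{ChainRule}
does this directly.
\end{remark}

\begin{remark}\textbf{(Abelian surfaces).}
As in \cite{EL}, the method applies equally to an abelian surface $A$ whose
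N\'eron--Severi group is generated by a polarization $L$ of type $(1,d)$,
with $d \ge 2$. Here $(L^2) = 2d$ and $h^0(A,L) = d$, and the curves in $|L|$
have arithmetic genus $d+1$. The count of conditions now reads
$d-1 \le \binom{m+2}{2}$, whence $g \le 2m+3$. Together with Theorem
\ref{PencilThm}, this yields
\[
1 + \tfrac12\sqrt{2d} \ \le \ \Konno(A) \ \le \ 3 + 2\sqrt{2d}.
\]
\end{remark}

\begin{thebibliography}{99}
\setlength{\parskip}{3pt}

\bibitem{BFJ} S\'ebastien Boucksom, Charles Favre and Mattias Jonsson, A
refinement of Izumi's Theorem, \texttt{arXiv:1209.4104}.

\bibitem{Ciliberto} Ciro Ciliberto, Remarks on the minimal genus of curves
linearly moving on a surface, \texttt{arXiv:2303.05415}.

\bibitem{EL} Lawrence Ein and Robert Lazarsfeld, The Konno invariant of some
algebraic varieties, \textit{Eur. J. Math.} \textbf{6} (2020), 420--429,
\texttt{arXiv:1808.04331}.

\bibitem{Hartshorne} Robin Hartshorne, \textit{Algebraic Geometry}, Graduate
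Texts in Math. 52, Springer, 1977.

\bibitem{KM} J\'anos Koll\'ar and Shigefumi Mori, \textit{Birational Geometry
of Algebraic Varieties}, Cambridge Tracts in Math. 134, Cambridge Univ.
Press, 1998.

\bibitem{Konno} Kazuhiro Konno, Minimal pencils on smooth surfaces in
$\PP^3$, \textit{Osaka J. Math.} \textbf{45} (2008), 789--805.

\bibitem{Li} Chi Li, Minimizing normalized volumes of valuations,
\texttt{arXiv:1511.08164}.

\bibitem{Stapleton} David Stapleton, \textit{The degree of irrationality of
very general hypersurfaces in some homogeneous spaces}, Ph.D. thesis, Stony
Brook University, 2017.

\bibitem{Tougeron} Jean-Claude Tougeron, \textit{Id\'eaux de fonctions
diff\'erentiables}, Ergebnisse der Math. 71, Springer, 1972.

\bibitem{Voisin} Claire Voisin, On fibrations and measures of irrationality
of hyper-K\"ahler manifolds, \texttt{arXiv:2201.07037}.

\end{thebibliography}

\end{document}
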